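\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal O}
\renewcommand{\arraystretch}{1.2}

\title{On the bicanonical ring of quadruple Galois canonical covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gallego and Purnaprajna determined the behavior of the bicanonical morphism of every quadruple Galois canonical cover $X$ of a surface $W$ of minimal degree. We give a short proof of their theorem. The bicanonical ring of $X$ lies in a free module, with basis $1,u_1,u_2,u_1u_2$, over the Cox ring of $W$, and every case of the theorem can be read off from the degrees of $u_1$ and $u_2$. Singular $W$ are handled together with smooth ones, and no singularity is resolved. For singular $W$ we also show that the bicanonical morphism identifies exactly one pair of points, possibly infinitely near.
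\end{abstract}

\maketitle

\section*{Introduction}

Canonical covers of surfaces of minimal degree play, among surfaces of general type, the role that hyperelliptic curves play among curves. Those of degree $2$ and $3$ are known from the work of Horikawa \cite{Ho} and Konno \cite{Kon}. Gallego and Purnaprajna classified the Galois covers of degree $4$ in \cite{GPsmooth} and \cite{GPsing}. Recently Doroth\'ee and Gallego \cite{DG} have reached degree $8$ for abelian covers of smooth surfaces of minimal degree.

The quadruple Galois covers fall into twelve types, recalled in Theorem~\ref{types} below. The purpose of this article is to give a short proof of the main result of \cite{GP}, which describes the bicanonical map for each type.

\begin{theorem}[Gallego--Purnaprajna]\label{main}
The bicanonical map $\varphi_2$ of a quadruple Galois canonical cover $\varphi:X\to W$ of a surface of minimal degree is a finite morphism. Moreover:
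\begin{enumerate}
\item[1)] for Types 1, 2, 3, 4, 5.2 and 6.2, it is an embedding with projectively normal image;
\item[2)] for Types 9, 10, 11 and 12, it is birational and is not an embedding;
\item[3)] for Types 5.1, 6.1, 7 and 8.2, it has degree $2$;
\item[4)] for Type 8.1, it has degree $4$.
\end{enumerate}
\end{theorem}

The proof in \cite{GP}, the only earlier one we know, uses different tools for the different statements. Statement 1) rests on Castelnuovo--Mumford regularity, Kawamata--Viehweg vanishing and a theorem on syzygies of rational surfaces. Statements 3) and 4) come from the geometry of products of curves. The hardest part is 2), where $W$ is a quadric cone. There the cover is lifted to a resolution of $W$, birationality is proved by restricting to canonical curves, and the failure to embed is proved separately for each of the four types, in three of them by means of Lipman's theory of rational singularities. Here all four statements follow from one formula for $H^0(2nK_X)$, and none of those tools is needed. The classification enters only to say what the types are.

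\medskip

In Section~\ref{ring} we prove that formula. It comes from writing a ring of sections on $X$ as a free module over the Cox ring of $W$, which is a polynomial ring even when $W$ is singular. The ingredients are the eigensheaf decomposition of an abelian cover (see \cite{Pa}) and a duality argument that we take from \cite{GPsmooth} (see also \cite[Theorem 1.4]{DG}). For smooth $W$, Proposition~\ref{basis} restates the structure of $\varphi_*\OO_X$ found in \cite{GPsmooth}; the point is that it holds unchanged for the cone. Cox rings have been used to study covers before, for instance in \cite[Section 4]{AHL}.

Sections~\ref{normal} and~\ref{degree} deal with normal generation and with the degree of $\varphi_2$. The ideas of multiplying sections one eigenspace at a time, and of detecting the degree from the eigenspaces that vanish, are already in \cite[Lemma 2.1 and Remark 3.3]{GP} for smooth $W$. In our setting the first reduces to factoring monomials, and the second covers all twelve types at once.

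In Section~\ref{cone} we show that $\varphi_2$ is not an embedding when $W$ is the cone, by exhibiting one monomial that products of bicanonical sections cannot reach. Our ring is then a half-canonical ring with generators of degrees $1,1,2,3,3$. Rings of this shape were found by Oliverio \cite{Ol} for even surfaces with $K^2=8$, $p_g=4$ and $q=0$ (see also \cite{CLP}), although we do not use his results. The same computation recovers the finer description of $\varphi_2$ in \cite[Theorem 4.1]{GP} and removes a hypothesis on the singularities of $X$ made there.

\section{Preliminaries and notation}

\noindent{\bf Convention.} The ground field $k$ is algebraically closed of characteristic $0$. If $U$ and $V$ are subspaces of a $k$-algebra, $UV$ is the span of the products of their elements, and $U^n$ is defined likewise.

\begin{nota}\label{notation}
The following is fixed from now on.
\begin{enumerate}
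\item $X$ is a normal projective surface with at worst canonical singularities, and $K_X$ is ample and base-point-free. Its canonical morphism $\varphi:X\to W$ is a Galois cover of degree $4$, with group $G$, of a surface $W$ of minimal degree. If $H$ is the hyperplane class of $W$, then $K_X\sim\varphi^*H$ and $H^0(K_X)=\varphi^*H^0(H)$.
\item $R=\bigoplus_{n\ge0}R_n$, with $R_n=H^0(2nK_X)$, is the bicanonical ring, and $\varphi_2$ is the map given by $R_1$. Since $2K_X$ is ample and base-point-free, $\varphi_2$ is a finite morphism.
\item On $\mathbf P^2$, $h$ is a line. On the Hirzebruch surface $\mathbf F_e$, $f$ is a fiber and $C_0$ is a section with $C_0^2=-e$; the class $aC_0+bf$ is effective if and only if $a,b\ge0$, and nef if and only if $a\ge 0$ and $b\ge ae$. On the quadric cone $S(0,2)\subset\mathbf P^3$, $\ell$ is a ruling and $w$ is the vertex.
\end{enumerate}
\end{nota}

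We need only the following part of the classification (\cite[Theorem 0.1]{GPsmooth} and the main theorem of \cite{GPsing}). The types are numbered as in \cite[Theorem 1.3]{GP}.

\begin{theorem}\label{types}
If $W$ is singular, then $W=S(0,2)$; these are Types 9, 10, 11 and 12. If $W$ is smooth, then either $W=\mathbf P^2$ and $H=h$, or $W=\mathbf F_e$ and $H=C_0+mf$ with $m\ge e+1$. In the smooth case, the quotient of $X$ by a suitable subgroup of order $2$ of $G$ is a double cover of $W$ branched along a divisor $B$, as follows:
\[
\begin{array}{|c|c|c|c|}
\hline
\text{Type}&W&G&B\sim\\ \hline
1;\ 2&\mathbf P^2&\mathbf Z_4;\ \mathbf Z_2^{\oplus2}&4h\\
3;\ 4&\mathbf F_e\ (e\le 2)&\mathbf Z_4;\ \mathbf Z_2^{\oplus2}&4C_0+(2e+2)f\\
5;\ 6&\mathbf F_0&\mathbf Z_4;\ \mathbf Z_2^{\oplus2}&4C_0\\
7&\mathbf F_0&\mathbf Z_2^{\oplus2}&6C_0+2f\\
8&\mathbf F_0&\mathbf Z_2^{\oplus2}&6C_0\\ \hline
\end{array}
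\]
Types 5, 6 and 8 are called 5.1, 6.1 and 8.1 if $m=1$, and 5.2, 6.2 and 8.2 if $m\ge2$.
\end{theorem}

Our $B$ is the divisor $D_2$ of \cite{GP}, except in Type 6.1, where it is $D_1$.

\medskip

Let $W^\circ$ be the smooth locus of $W$ and let $X^\circ=\varphi^{-1}(W^\circ)$. Let $\Lambda$ be the group of divisors freely generated by $h$, by $C_0$ and $f$, or by $\ell$, according to the case. It maps isomorphically onto $\operatorname{Pic}W^\circ$, and we identify each divisor class with its representative in $\Lambda$. Consider the $\Lambda$-graded rings
\[
A=\bigoplus_{D\in\Lambda}H^0(W^\circ,D)\ \subset\ T=\bigoplus_{D\in\Lambda}H^0(X^\circ,\varphi^*D).
\]
The ring $T$ is a domain, being a subring of the Laurent polynomial ring $k(X)[\Lambda]$, and $G$ acts on it with ring of invariants $A$. Since $X$ is normal and $X\setminus X^\circ$ is finite, $T_{nH}=H^0(nK_X)$. The ring $A$ is the Cox ring of the toric surface $W$, so it is a polynomial ring (see \cite{Cox}). We list it together with the class $\Delta=H-K_W$:
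\[
\begin{array}{|c|c|c|c|c|}
\hline
W&\text{variables of }A&\text{their degrees}&H&\Delta\\ \hline
\mathbf P^2&x_0,x_1,x_2&h,h,h&h&4h\\
\mathbf F_e&x_0,x_1,y_0,y_1&f,f,C_0,C_0+ef&C_0+mf&3C_0+(m+e+2)f\\
S(0,2)&x_0,x_1,y&\ell,\ell,2\ell&2\ell&6\ell\\ \hline
\end{array}
\]
In every case $A_0=k$, $\Delta\ne0$ and $A_{2H-\Delta}=0$.

\section{The structure of the bicanonical ring}\label{ring}

In this section we find a basis of $T$ over $A$ and compute the degrees of its elements.

\begin{proposition}\label{basis}
There are homogeneous eigenvectors $u_1,u_2\in T$ for $G$, of degrees $L_1,L_2$ with $L_1+L_2=\Delta$, such that the eigenspace decomposition of $T$ is
\[
T=A\oplus Au_1\oplus Au_2\oplus Au_1u_2 .
\]
\end{proposition}

\begin{proof}
Let $\chi_0=1,\chi_1,\chi_2,\chi_3$ be the characters of $G$. Since $X$ is Cohen--Macaulay, $\varphi$ is flat over $W^\circ$. Hence $\varphi_*\OO_{X^\circ}$ is the sum of four invertible eigensheaves $\OO(-L_i)$, one for each $\chi_i$, with $L_0=0$. By the projection formula, the $\chi_i$-eigenspace of $T$ is $Au_i$ for some $u_i$ of degree $L_i$.

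Duality for a finite morphism \cite[Exercises III.6.10 and III.7.2]{Ha} gives $\varphi_*\omega_{X^\circ}\cong(\varphi_*\OO_{X^\circ})^*\otimes\omega_{W^\circ}$. As $K_X\sim\varphi^*H$, this says that
\[
\varphi_*\OO_{X^\circ}\cong\bigoplus_{i=0}^3\OO(L_i-\Delta).
\]
So $T$ also has a homogeneous $A$-basis of degrees $\Delta-L_i$. Reducing $T$ modulo the variables of $A$, we see that the lists $(L_i)$ and $(\Delta-L_i)$ agree up to order. In particular $\Delta$ is one of the $L_i$, say $L_3=\Delta$. Comparing the sums of the two lists gives $\sum L_i=2\Delta$, that is, $L_1+L_2=\Delta$.

If $\chi_1\chi_2=\chi_3$, then $u_1u_2$ is a nonzero element of $Au_3$ of the same degree as $u_3$. It is therefore a scalar multiple of $u_3$, and we are done. The equality $\chi_1\chi_2=\chi_3$ can fail only if $G$ is cyclic and $\chi_3$ has order $2$. In that case $\chi_1^2=\chi_2^2=\chi_3$, so $u_1^2=a_1u_3$ and $u_2^2=a_2u_3$ with $a_1,a_2\in A$. The product $a_1a_2$ is nonzero of degree $0$, so $a_1$ and $a_2$ are constants. Then $u_1^2=c^2u_2^2$ for some $c\in k$, and $u_1=\pm cu_2$ because $T$ is a domain. This is impossible, since $\chi_1\neq\chi_2$.
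\end{proof}

We keep the notation $\chi_i$ for the character of $u_i$, and we set $M_i=2H-L_i$ for $i=1,2$. Taking the part of $T$ of degree $2nH$, we obtain the formula on which everything else depends:
\begin{equation}\label{Rn}
\begin{split}
R_n=A_{2nH}&\oplus A_{(2n-2)H+M_1}u_1\oplus A_{(2n-2)H+M_2}u_2\\
&\oplus A_{(2n-4)H+M_1+M_2}u_1u_2 .
\end{split}
\end{equation}
For $n=1$ the last summand is $A_{2H-\Delta}u_1u_2=0$, so
\begin{equation}\label{R1}
R_1=A_{2H}\oplus A_{M_1}u_1\oplus A_{M_2}u_2 .
\end{equation}

\begin{lemma}\label{table}
After exchanging $u_1$ and $u_2$ if necessary, $\chi_2$ has order $2$ whenever $W$ is smooth, and $M_1,M_2$ are as follows:
\[
\begin{array}{|c|c|c|}
\hline
\text{Type}&M_1&M_2\\ \hline
1,\ 2&0&0\\
3,\ 4&C_0+(m-1)f&(2m-e-1)f\\
5,\ 6&C_0+(m-2)f&2mf\\
7&2C_0+(m-1)f&-C_0+(2m-1)f\\
8&2C_0+(m-2)f&-C_0+2mf\\
9,\ 10,\ 11,\ 12&\ell&\ell\\ \hline
\end{array}
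\]
\end{lemma}

\begin{proof}
Let $W$ be smooth. The double cover in Theorem~\ref{types} corresponds to a character of order $2$ with eigensheaf $\OO(-\frac12B)$. Since $\frac12B\ne\Delta$, we may take this character to be $\chi_2$. Then $M_2=2H-\frac12B$ and $M_1=2H-\Delta+\frac12B$, which gives the first five rows.

Let $W$ be the cone. By Notation~\ref{notation} (1) we have $T_H=A_H$, so $A_{2\ell-L_i}=0$ for $i=1,2$. Thus $L_1$ and $L_2$ are both at least $3\ell$. Their sum is $6\ell$, so $L_1=L_2=3\ell$.
\end{proof}

\section{Normal generation of $2K_X$}\label{normal}

We now prove statement 1) of Theorem~\ref{main}. We need one well-known fact, whose proof we include; compare \cite{Fa} for arbitrary smooth toric surfaces.

\begin{lemma}\label{nef}
If $W$ is smooth and $D,D'\in\Lambda$ are nef, then $A_DA_{D'}=A_{D+D'}$.
\end{lemma}

\begin{proof}
This is clear for $\mathbf P^2$. On $\mathbf F_e$, let $D=aC_0+bf$ and $D'=a'C_0+b'f$. Writing $P_d$ for the forms of degree $d$ in $x_0,x_1$, we have
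\[
A_D=\bigoplus_{j=0}^a y_0^{a-j}y_1^j\,P_{b-je},
\]
and similarly for $D'$ and $D+D'$. Every integer between $0$ and $a+a'$ is a sum $j+j'$ with $0\le j\le a$ and $0\le j'\le a'$. By nefness $b-je\ge0$ and $b'-j'e\ge0$, so $P_{b-je}P_{b'-j'e}=P_{b+b'-(j+j')e}$.
\end{proof}

\begin{theorem}\label{projnormal}
If $\varphi$ is of Type 1, 2, 3, 4, 5.2 or 6.2, then $R$ is generated by $R_1$. Hence $\varphi_2$ is an embedding with projectively normal image.
\end{theorem}

\begin{proof}
By Lemma~\ref{table}, $M_1$ and $M_2$ are nef for these types. So, by Lemma~\ref{nef}, for $n\ge2$ the four summands of \eqref{Rn} are
\[
A_{2H}^n,\qquad A_{2H}^{n-1}(A_{M_1}u_1),\qquad A_{2H}^{n-1}(A_{M_2}u_2),\qquad A_{2H}^{n-2}(A_{M_1}u_1)(A_{M_2}u_2).
\]
By \eqref{R1} they all lie in $R_1^n$. Since $2K_X$ is ample, $X=\operatorname{Proj}R$. Thus $\varphi_2$ is an embedding, and the homogeneous coordinate ring of its image is the normal ring $R$.
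\end{proof}

\section{The degree of the bicanonical morphism}\label{degree}

The next result gives statements 3) and 4) of Theorem~\ref{main} and the birationality in statement 2).

\begin{theorem}\label{deg}
The degree of $\varphi_2$ is $4$ for Type 8.1, $2$ for Types 5.1, 6.1, 7 and 8.2, and $1$ for all the other types.
\end{theorem}

\begin{proof}
Fix a nonzero $s_0\in A_{2H}$. The function field of $\varphi_2(X)$ is generated by the quotients $s/s_0$ with $s\in R_1$, and it contains $k(W)$ because $2H$ is very ample. By Galois theory, $\deg\varphi_2$ is the order of the subgroup $G'\subset G$ that acts trivially on $R_1$. By \eqref{R1}, $G'$ is the intersection of the kernels of those $\chi_i$, $i=1,2$, for which $M_i$ is effective. Now we use Lemma~\ref{table}.

For Type 8.1 neither $M_i$ is effective, so $G'=G$. For Types 5.1 and 6.1 only $M_2$ is effective, and $\chi_2$ has order $2$, so $|G'|=2$. For Types 7 and 8.2 only $M_1$ is effective, and $\chi_1$ has order $2$ because $G=\mathbf Z_2^{\oplus2}$, so again $|G'|=2$. For the other types both are effective. Then $G'$ is trivial, because $1,\chi_1,\chi_2,\chi_1\chi_2$ are all the characters of $G$.
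\end{proof}

\begin{remark}
For Types 5.1, 6.1, 7 and 8, any $M_i$ that is effective is nef. Lemma~\ref{nef} and \eqref{Rn} then show that $R_1$ generates the ring of invariants $R^{G'}$, which is normal. So $\varphi_2(X)\cong X/G'$ is projectively normal, which is \cite[Corollary 3.7]{GP}.
\end{remark}

\section{The bicanonical morphism when $W$ is a cone}\label{cone}

In this section $W=S(0,2)$, so $A=k[x_0,x_1,y]$ and $R_n=T_{4n\ell}$. The following theorem completes the proof of Theorem~\ref{main}.

\begin{theorem}\label{notemb}
If $\varphi$ is of Type 9, 10, 11 or 12, then $\varphi_2$ is not an embedding.
\end{theorem}

\begin{proof}
Let $I=(x_0,x_1)T$. By Proposition~\ref{basis} and Lemma~\ref{table}, $T/I$ is a free $k[y]$-module with basis $1,u_1,u_2,u_1u_2$, of degrees $0,3\ell,3\ell,6\ell$. Since $y$ has degree $2\ell$, the images of $R_1$ and of $R_n$, $n\ge2$, in $T/I$ are respectively
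\begin{equation}\label{modI}
k\,y^2\qquad\text{and}\qquad k\,y^{2n}\oplus k\,y^{2n-3}u_1u_2 .
\end{equation}
Therefore $y^{2n-3}u_1u_2\notin R_1^n$ for every $n\ge2$. But if $\varphi_2$ were an embedding, Serre vanishing would give $R_1^n=R_n$ for all large $n$.
\end{proof}

Although Theorem~\ref{main} does not require it, a little more counting shows exactly how $\varphi_2$ fails to be an embedding.

\begin{cor}\label{exact}
Let $\varphi$ be of Type 9, 10, 11 or 12, and let $Y=\varphi_2(X)$. There is a point $p\in Y$ such that $\varphi_2$ is an isomorphism over $Y\setminus\{p\}$. The scheme-theoretic fiber over $p$ has length $2$ and support $\varphi^{-1}(w)$.
\end{cor}

\begin{proof}
A monomial of $A$ of degree at least $4\ell$ has a factor of degree $4\ell$, so $A_{4\ell}A_{d\ell}=A_{(d+4)\ell}$ for all $d\ge0$. Hence, for $n\geq 2$, the space $R_1^n$ contains the first three summands of \eqref{Rn}. It also contains $A_{(4n-8)\ell}A_\ell^2\,u_1u_2$, and $A_{(4n-8)\ell}A_\ell^2$ contains every monomial of degree $(4n-6)\ell$ other than $y^{2n-3}$. Together with \eqref{modI}, this gives $\dim R_n/R_1^n=1$.

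Thus the sheaf $(\varphi_{2*}\OO_X)/\OO_Y$ has Hilbert polynomial $1$, so it is the residue field of a point $p$, and $\varphi_2$ is an isomorphism over $Y\setminus\{p\}$. Moreover $\mathfrak m_p\cdot\varphi_{2*}\OO_X$ is a proper ideal of $\OO_Y$ containing $\mathfrak m_p$, so it equals $\mathfrak m_p$. Hence the fiber over $p$ has length $2$.

Finally, $I\cap R$ defines a subscheme $Z\subset X$ with support $\varphi^{-1}(w)$. By \eqref{modI}, $Z$ has length $2$ and $\varphi_2$ contracts it to a point. So $Z$ is the fiber over $p$.
\end{proof}

\begin{remark}
By \cite[Corollary 5.1]{GPsing}, $\varphi^{-1}(w)$ has two points for Type 11 and one point for Types 9, 10 and 12. In the first case, Corollary~\ref{exact} says that $\varphi_2$ identifies the two points and is a local embedding at each. In the second, it says that $\varphi_2$ kills exactly one tangent direction at the point. This recovers \cite[Theorem 4.1]{GP}. That $\varphi_2$ embeds the whole of $X\setminus\varphi^{-1}(w)$ is proved there when the singularities of $X$ are as mild as possible; by Corollary~\ref{exact} it always holds.
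\end{remark}

\begin{thebibliography}{AHL10}

\bibitem[AHL10]{AHL} M. Artebani, J. Hausen and A. Laface, \emph{On Cox rings of K3 surfaces}, Compos. Math. {\bf 146} (2010), 964--998.

\bibitem[CLP14]{CLP} F. Catanese, W. Liu and R. Pignatelli, \emph{The moduli space of even surfaces of general type with $K^2=8$, $p_g=4$ and $q=0$}, J. Math. Pures Appl. {\bf 101} (2014), 925--948.

\bibitem[Cox95]{Cox} D. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. {\bf 4} (1995), 17--50.

\bibitem[DG26]{DG} A. Doroth\'ee and F.J. Gallego, \emph{Abelian canonical covers of minimal rational surfaces and $\mathbb F_1$ up to degree $8$}, arXiv:2609.35724.

\bibitem[Fak02]{Fa} N. Fakhruddin, \emph{Multiplication maps of linear systems on smooth projective toric surfaces}, arXiv:math/0208178.

\bibitem[GP07]{GPsing} F.J. Gallego and B.P. Purnaprajna, \emph{Classification of quadruple Galois canonical covers II}, J. Algebra {\bf 312} (2007), 798--828.

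\bibitem[GP08]{GPsmooth} F.J. Gallego and B.P. Purnaprajna, \emph{Classification of quadruple Galois canonical covers I}, Trans. Amer. Math. Soc. {\bf 360} (2008), 5489--5507.

\bibitem[GP10]{GP} F.J. Gallego and B.P. Purnaprajna, \emph{On the bicanonical morphism of quadruple Galois canonical covers}, arXiv:1001.1128.

\bibitem[Har77]{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics {\bf 52}, Springer-Verlag, New York, 1977.

\bibitem[Hor76]{Ho} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, I}, Ann. of Math. (2) {\bf 104} (1976), 357--387.

\bibitem[Kon91]{Kon} K. Konno, \emph{Algebraic surfaces of general type with $c_1^2=3p_g-6$}, Math. Ann. {\bf 290} (1991), 77--107.

\bibitem[Oli05]{Ol} P.A. Oliverio, \emph{On even surfaces of general type with $K^2=8$, $p_g=4$, $q=0$}, Rend. Sem. Mat. Univ. Padova {\bf 113} (2005), 1--14.

\bibitem[Par91]{Pa} R. Pardini, \emph{Abelian covers of algebraic varieties}, J. Reine Angew. Math. {\bf 417} (1991), 191--213.

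\end{thebibliography}

\end{document}
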